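\documentclass[11pt,reqno]{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{font=\upshape}
\usepackage[margin=1.2in]{geometry}

\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cK}{\mathcal{K}}
\renewcommand*{\Pr}{\mathbb{P}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\Zfix}{Z^{\mathrm{fix}}}
\newcommand*{\prob}[1]{\textup{\textsc{#1}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
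\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The computational critical window of the\\ fixed-magnetization Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fixing the magnetization turns the ferromagnetic Ising model, which is tractable on every graph, into a model with a computational threshold. On graphs of maximum degree $\Delta$ at inverse temperature $\beta>\beta_c(\Delta)$, Carlson, Davies, Kolla, and Perkins located this threshold at the spontaneous magnetization $\eta_c$ of the infinite $\Delta$-regular tree. Their algorithm and their reduction both require the target magnetization $k$ to be at distance $\Omega(n)$ from $\pm\eta_c n$.

We show that the transition takes place at $|k|=\eta_c n-\sqrt n\,(\log n)^{1/2+o(1)}$. More precisely, with $t=\max\{\eta_c n-|k|,0\}$ and any fixed $\eps>0$:
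\begin{enumerate}
\item Approximate counting and sampling take time $\poly(n)e^{O(t^2/n)}$, and the partition function can be approximated within $e^{O(t^2/n)}$ in polynomial time. Thus there is an FPRAS when $t=O(\sqrt{n\log n})$, and in particular at the threshold.
\item For $t\ge n^{1/2+\eps}$, no polynomial-time algorithm achieves a factor $\exp(t^2/(n\log^{53}n))$ unless NP=RP.
\item Under the randomized Exponential Time Hypothesis, there is no FPRAS for $t\ge\sqrt n\,(\log n)^{1/2+\eps}$, and for $t\ge n^{1/2+\eps}$ the best factor achievable in polynomial time is $e^{\Theta(t^2/n)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The partition function of the ferromagnetic Ising model is a generating function for the cuts of a graph, and Jerrum and Sinclair~\cite{JS93} showed how to approximate it in polynomial time. Its individual coefficients, which count cuts of a prescribed balance, are more difficult. Carlson, Davies, Kolla, and Perkins~\cite{CDKP} proved that on bounded-degree graphs at low temperature the central coefficients are NP-hard to approximate and the outer ones are tractable. They found the boundary between the two ranges up to an error $o(n)$.

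This paper is about the coefficients near that boundary. We show that the boundary lies on the tractable side, and we determine how far past it efficient algorithms can go, up to a factor $(\log n)^{o(1)}$. One quantity turns out to govern both the running time and the approximation ratio, from the edge of the tractable range down to zero magnetization.

\subsection{The Ising model on graphs and trees}

Fix $\Delta\ge3$ and $\beta\ge0$, and let $\cG_\Delta$ be the class of simple graphs of maximum degree at most $\Delta$. For an $n$-vertex graph $G$ and $\sigma\in\{\pm1\}^{V(G)}$, the \emph{magnetization} is $M(\sigma)=\sum_v\sigma_v$. The Ising model with external field $h$ (or activity $e^h$) is
\[
\mu_{G,h}(\sigma)=\frac{1}{Z_G(h)}\exp\Big(\frac\beta2\sum_{uv\in E(G)}\sigma_u\sigma_v+hM(\sigma)\Big).
\]
For an integer $k$ with $|k|\le n$ and $k\equiv n\pmod2$, put
\[
\Zfix_G(k)=\sum_{\sigma:\,M(\sigma)=k}\exp\Big(\frac\beta2\sum_{uv\in E(G)}\sigma_u\sigma_v\Big).
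\]
The \emph{fixed-magnetization model} $\nu_{G,k}$ is $\mu_{G,h}$ conditioned on $M=k$. It does not depend on $h$.

The threshold is defined through the infinite $\Delta$-regular tree. Write
\[
b=\tanh(\beta/2),\qquad \psi(x)=\artanh(b\tanh x),
\]
and for $h\ge0$ let $x_h$ be the largest solution of $x=h+(\Delta-1)\psi(x)$. The mean spin of the $+$ measure on the tree is $\eta^+(h)=\tanh(x_h+\psi(x_h))$, and we set $\eta_c=\eta^+(0)$. We have $\eta_c>0$ exactly when $(\Delta-1)b>1$, that is, when $\beta>\beta_c=\log\frac{\Delta}{\Delta-2}$.

\subsection{Computational problems and critical windows}

A randomized algorithm \emph{approximates $Z$ within a factor $F$} if its output lies in $[Z/F,FZ]$ with probability at least $2/3$. An FPRAS achieves $F=1+\eps$ in time $\poly(n,1/\eps)$. An \emph{efficient sampling scheme} achieves total variation error $\eps$ in time $\poly(n,\log(1/\eps))$. Fixed real parameters are assumed to be computable in polynomial time, and we ignore the negligible errors of finite-precision arithmetic.

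In the problem $\prob{Fixed-Ising}(G,\beta,\eta)$ of~\cite{CDKP}, a number $\eta\in[-1,1]$ is fixed and we must approximate $\Zfix_G(k)$ for $k=2\lfloor(1+\eta)n/2\rfloor-n$. That paper gives an FPRAS on $\cG_\Delta$ when $\beta<\beta_c$, and when $\beta>\beta_c$ and $|\eta|>\eta_c$. For $|\eta|<\eta_c$ it rules out a factor $e^{n^\zeta}$, for some small $\zeta>0$, unless NP=RP. The cases $|\eta|=\eta_c>0$ and $\beta=\beta_c$ are not covered.

To examine the threshold more closely we allow $k$ to be a general function of $n$, and define
\[
t=\max\{\eta_cn-|k|,\,0\},\qquad J=t^2/n.
\]
A \emph{target sequence} is a sequence $k(n)$ of valid magnetizations that is computable in time $\poly(n)$. It determines sequences $t(n)$ and $J(n)$.

Our sharpest lower bounds assume the randomized Exponential Time Hypothesis (rETH). By the sparsification lemma~\cite{IPZ01}, it implies that no bounded-error randomized algorithm decides \prob{3-Sat} on formulas with $m$ clauses in time $2^{o(m)}$. We use it only in this form.

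\subsection{Our results}

The algorithms apply at every temperature and every magnetization.

\begin{theorem}\label{thmAlg}
For $\Delta\ge3$ and $\beta\ge0$ there are a constant $C$ and randomized algorithms which, given $G\in\cG_\Delta$, $k$, and $\eps\in(0,1)$,
\begin{enumerate}[(a)]
\item approximate $\Zfix_G(k)$ within a factor $1+\eps$ in time $\poly(n,1/\eps)e^{CJ}$, and sample from $\nu_{G,k}$ with total variation error $\eps$ in time $\poly(n,\log(1/\eps))e^{CJ}$;
\item approximate $\Zfix_G(k)$ within a factor $(1+\eps)e^{CJ}$ in time $\poly(n,1/\eps)$.
\end{enumerate}
In particular, there are an FPRAS and an efficient sampling scheme for $|k|\ge\eta_cn-O(\sqrt{n\log n})$.
\end{theorem}

The lower bounds show that the dependence on $J$ in both parts is essentially optimal.

\begin{theorem}\label{thmHard}
Let $\Delta\ge3$ and $\beta>\beta_c$. There is $c=c(\Delta,\beta)>0$ such that the following statements about approximating $\Zfix_G(k(n))$ on $\cG_\Delta$ hold for every $\eps\in(0,1)$ and every target sequence. The hypotheses on $J$ are needed only for large $n$.
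\begin{enumerate}[(a)]
\item If $J\ge n^\eps$, then no polynomial-time algorithm achieves a factor $\exp(J/\log^{53}n)$ unless \textup{NP=RP}.
\item If $J\ge n^\eps$, then no polynomial-time algorithm achieves a factor $e^{cJ}$ unless \textup{rETH} fails.
\item If $J\ge(\log n)^{1+\eps}$, then no polynomial-time algorithm achieves a factor $\exp(J^{1-\eps})$ unless \textup{rETH} fails. If also $J(n+1)\le2J(n)$, the same holds for algorithms running in time $\poly(n)\exp(J^{1-\eps})$.
\end{enumerate}
\end{theorem}

These bounds rule out samplers too. Indeed, $\Zfix_{G-e}(k)/\Zfix_G(k)$ is the mean under $\nu_{G,k}$ of a variable with values $e^{\pm\beta/2}$, so a sampler yields an approximation scheme by deleting the edges one at a time.

Under rETH, Theorems~\ref{thmAlg} and~\ref{thmHard}(c) place the end of the tractable range at
\[
|k|=\eta_cn-\sqrt n\,(\log n)^{1/2+o(1)}.
\]
For fixed $\eta$ we have $t\le2$ if $|\eta|\ge\eta_c$, and $J=\Theta(n)$ otherwise. This completes the classification in~\cite{CDKP} and strengthens its hardness factor.

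\begin{cor}
Let $\Delta\ge3$, $\beta\ge0$, and $\eta\in[-1,1]$. If $|\eta|\ge\eta_c$, then $\prob{Fixed-Ising}(G,\beta,\eta)$ has an FPRAS and an efficient sampling scheme on $\cG_\Delta$. If $|\eta|<\eta_c$, then it cannot be approximated in polynomial time within $\exp(\Omega(n/\log^{53}n))$ unless \textup{NP=RP}, nor within $e^{\Omega(n)}$ unless \textup{rETH} fails.
\end{cor}

The case $\beta=\beta_c$ follows quickly from known functional inequalities for the critical model. The substance of the paper is the case $\beta>\beta_c$.

\subsection{Overview of the techniques}

\subsubsection{Algorithms}

As in~\cite{DP21,CDKP}, we choose a field $h$ and reject samples from $\mu_{G,h}$ until $M=k$. The analysis in~\cite{CDKP} matches the mean of $M$ to $k$ and keeps $h$ bounded away from the Lee--Yang zeros. Near the threshold these two requirements are incompatible, and we relax both.

We never use a field below $h_0=\sqrt{(\log n)/n}$. If the mean at $h_0$ already exceeds $k$, then the extremal theorem of~\cite{CDKP} leaves it little room to grow between $h_0$ and $2h_0$. Its derivative is the variance, so $M$ is concentrated at some field in this interval. Otherwise we can match the mean, and a quantitative central limit theorem puts enough mass near $k$. In both cases, resampling an independent set covers the remaining distance at a cost $\poly(n)e^{O(J)}$.

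\subsubsection{Hardness}

Following~\cite{Sly10,CDKP}, we encode Boolean variables by the phases of random graphs. When $t=o(n)$, almost all vertices must be in the $+$ phase, and their fluctuations soften the constraint $M=k$. What remains is a quadratic penalty, of total strength about $J$, on the imbalance of the phases. A reduction that matches Theorem~\ref{thmAlg} can waste almost none of this strength. This calls for two ingredients.

The first is a gadget in which up to a constant fraction of the vertices are terminals. We draw it from a \emph{planted} distribution, so that expected Gibbs probabilities are ratios of first moments. These are one-dimensional integrals, and no second moment calculation is needed. We join gadgets by paths, which makes each connection weak.

The second is a balanced cut problem that is hard with a large additive gap on instances of nearly linear size. We encode a \prob{Max-Cut} solution by a Reed--Muller code and test an edge by a parity of pairwise independent positions. Adding half the square of the sum of these positions makes the test a convex function of that sum, and such functions can be built from ferromagnetic interactions. By pairwise independence, the average of the added term depends only on the overall imbalance, which is the quantity that the magnetization constraint controls.

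\subsection{Related work}

The closest earlier result is Theorem~2 of~\cite{CDKP}. To our knowledge neither its range of magnetizations nor its hardness factor had been improved. Kuchukova, Pappik, Perkins, and Yap~\cite{KPPY} studied fast and slow mixing of the Kawasaki dynamics for this model, and Gheissari, Perkins, and Yap~\cite{GPY} studied it on random regular graphs. Thresholds for independent sets with size or balance constraints appear in~\cite{DP21,NPWW}.

For unconstrained models, polynomial mixing at the uniqueness threshold is proved in~\cite{BBD24,PS24,CCYZ}. For dense Ising models, Galanis, \v{S}tefankovi\v{c}, and Vigoda~\cite{GSV26} proved a hardness result that determines a computational window up to a factor $n^{\eps}$. Ju, Liu, and Yin~\cite{JLY} relate the running time of counting just above the uniqueness threshold to that of \prob{Sat}. Those windows are in the interaction strength or the activity. Ours is in a conserved quantity, at a fixed supercritical $\beta$.

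The use of nearly independent queries to prove hardness of balanced problems is due to Feige~\cite{Fei02}, Holmerin and Khot~\cite{HK04}, and Khot~\cite{Kho06}, who ruled out a PTAS for \prob{Min-Bisection} by a subexponential reduction. Bonnet~\cite{Bon26}, building on a manuscript of OpenAI~\cite{OAI26}, recently obtained constant-factor NP-hardness. Theorem~\ref{thmHard}(c) needs a reduction of nearly linear size, which these statements do not provide. Our construction uses decoding along quadratic curves~\cite{GS92} and the representation of a convex function of a sum by thresholds, familiar from submodular minimization~\cite{SK10}.

Planted ferromagnets are analyzed in~\cite{CGGRSV,GPY}, among other places. The trigonometric function in our gadget analysis appears in the free energy formula of Bencs, Borb\'enyi, and Csikv\'ari~\cite{BBC23}.

\subsection{Questions and future directions}

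Our bounds on the width of the window differ by a factor $(\log n)^{\eps}$.

\begin{question}
Does a standard complexity hypothesis rule out an FPRAS whenever $t/\sqrt{n\log n}\to\infty$?
\end{question}

Our algorithms use fields that tend to zero, and they rely on randomized samplers for those fields.

\begin{question}
Is there an FPTAS for $\beta>\beta_c$ and $\eta=\eta_c$?
\end{question}

\subsection{Organization}

Section~\ref{secPrelim} lists the results we cite. Section~\ref{secHard} reduces a balanced cut problem to the Ising model and deduces Theorem~\ref{thmHard}. Section~\ref{secCut} constructs the hard instances of that cut problem. Section~\ref{secAlg} proves Theorem~\ref{thmAlg}.

\section{Preliminaries}\label{secPrelim}

Unless stated otherwise, the positive constants $c,C$ and the constants in asymptotic notation depend only on $\Delta$ and $\beta$. Angle brackets denote Gibbs expectations, and $\EE$ denotes expectation over a random construction. By symmetry we always take $k\ge0$.

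The algorithms use five known results.

\begin{theorem}[Carlson--Davies--Kolla--Perkins {\cite[Theorem 3]{CDKP}}]\label{thmExtremal}
For every $n$-vertex $G\in\cG_\Delta$ and every $h\ge0$, we have $\langle M\rangle_{G,h}\le\eta^+(h)n$.
\end{theorem}

The function $\psi$ is strictly concave on $(0,\infty)$, with $\psi(0)=0$ and $0<\psi'<1$. For $\beta>\beta_c$ it follows that $x_0>0$ and $(\Delta-1)\psi'(x_0)<1$. Concavity then gives $x_h-x_0\le h/(1-(\Delta-1)\psi'(x_0))$, so
\begin{equation}\label{eqLinear}
\langle M\rangle_{G,h}\le(\eta_c+O(h))\,n\qquad(\beta>\beta_c,\ h\ge0).
\end{equation}

\begin{theorem}[Lee--Yang~\cite{LY52}]\label{thmLY}
If $h\in\mathbb C$ and $Z_G(h)=0$, then $h$ is purely imaginary.
\end{theorem}

\begin{theorem}[Michelen--Sahasrabudhe~\cite{MS19}]\label{thmMS}
Let $X\in\{0,\dots,n\}$ have standard deviation $s>0$, and suppose that every root of its probability generating function is at distance at least $\delta\in(0,1)$ from $1$. Then the distribution function of $(X-\EE X)/s$ differs from the standard normal one by $O((\log n)/(\delta s))$, uniformly and with an absolute constant.
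\end{theorem}

\begin{theorem}[Bauerschmidt--Dagallier~\cite{BD24}; see also~\cite{BBD24,PS24,CCYZ}]\label{thmPoincare}
Let $\beta\le\beta_c$. For every $G\in\cG_\Delta$ on $n\ge2$ vertices, every $h\in\R$, and every function $f$,
\[
\var_{G,h}(f)\le n^{C}\sum_v\big\langle(f(\sigma)-f(\sigma^v))^2\big\rangle_{G,h},
\]
where $\sigma^v$ is $\sigma$ with the spin at $v$ reversed.
\end{theorem}

To obtain this form, let $\chi(\beta')=\max_u\sum_v\langle\sigma_u\sigma_v\rangle$ be the zero-field susceptibility at inverse temperature $\beta'$. The main theorem of~\cite{BD24} bounds the inverse log-Sobolev constant by $C\exp(C\int_0^\beta\chi)$, uniformly in the field. The self-avoiding walk bound~\cite{Fis67} gives $\chi(\beta')\le\min\{n,C/(\beta_c-\beta')\}$, so the integral is $O(\log n)$.

\begin{theorem}[Jerrum--Sinclair~\cite{JS93}, Randall--Wilson~\cite{RW99}; see~\cite{CDKP}]\label{thmJS}
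There are an FPRAS for $Z_G(h)$ and an efficient sampling scheme for $\mu_{G,h}$, with $G$ and $h$ as input.
\end{theorem}

For hardness we start from \prob{Max-Cut}. For a loopless multigraph $H$, let $\val(H)$ be the maximum, over $z\in\{\pm1\}^{V(H)}$, of the average of $-z_iz_j$ over the edges $ij$. The next statement combines the quasi-linear PCP theorem with the standard linear-size reduction to \prob{Max-Cut}.

\begin{theorem}[Ben-Sasson--Sudan~\cite{BS08}, Dinur~\cite{Din07}, Papadimitriou--Yannakakis~\cite{PY91}]\label{thmPCP}
There are an absolute constant $\gamma\in(0,1)$ and a polynomial-time algorithm that maps a 3-CNF formula with $m$ clauses to a number $v_0$ and a loopless multigraph $H$ on at most $m(\log m)^{O(1)}$ vertices, such that $\val(H)\ge v_0+\gamma$ if the formula is satisfiable and $\val(H)\le v_0$ otherwise.
\end{theorem}

Both halves of the paper must pass from an approximate magnetization to an exact one. We do this by conditioning on the spins outside an independent set, an idea of Dobrushin and Tirozzi~\cite{DT77} that is also used in~\cite{CDKP}.

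\begin{lemma}\label{lemSmooth}
Let $G$ be an $n$-vertex multigraph of maximum degree at most $\Delta$, and let $|h|\le1$. Let $I$ be a set of at least $n/(2\Delta+2)$ vertices, no two of which are adjacent, and put $\overline M=\langle M\mid\sigma_{V\setminus I}\rangle_{G,h}$.
\begin{enumerate}[(a)]
\item For $u\ge0$, we have $\mu_{G,h}(|M-\overline M|\ge u)\le2e^{-u^2/(2n)}$.
\item If $j\equiv n\pmod 2$ and $|j-\overline M|\le cn$, then
\[
\mu_{G,h}(M=j\mid\sigma_{V\setminus I})\ge cn^{-1/2}e^{-C(j-\overline M)^2/n}.
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{secAppendix}.

\section{Hardness}\label{secHard}

Throughout this section $\beta>\beta_c$ and the field is zero.

\subsection{The reduction and its properties}

An instance of \prob{Gap-Balanced-Cut} (\prob{GBC}) has a finite set $W$ of \emph{sites}, divided into a nonempty set $P$ of \emph{points}, a set of \emph{switches}, and two \emph{poles} $\oplus$ and $\ominus$. Each unordered pair of distinct sites has a rational weight $w_{ij}\ge0$. Writing $w_i=\sum_jw_{ij}$, we require
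\[
\sum_{\{i,j\}}w_{ij}\le1,\qquad w_p\le1/|P|\quad(p\in P).
\]
The \emph{size} $r$ is the number of sites plus the number of nonzero weights. For $y\in\{\pm1\}^W$ let
\[
\cH(y)=\sum_{\{i,j\}}w_{ij}y_iy_j,\qquad \bar y=\frac1{|P|}\sum_{p\in P}y_p.
\]
The instance also specifies a number $\theta$ and a \emph{gap} $\delta\in(0,1]$. We must distinguish two cases.
\begin{itemize}
\item \textsc{Yes}: some $y$ with $y_\oplus=1$, $y_\ominus=-1$, and $\bar y=0$ has $\cH(y)\ge\theta+\delta$.
\item \textsc{No}: every $y$ with $y_\oplus\ne y_\ominus$ has $\cH(y)\le\theta+\bar y^2$.
\end{itemize}

We will prove the following reduction.

\begin{theorem}\label{thmReduction}
There are $c_1=c_1(\Delta,\beta)>0$ and a randomized algorithm with the following property. Its input is a \prob{GBC} instance and a valid pair $n,k$ with
\[
r+\log n\le c_1\delta^{13}J.
\]
In time polynomial in $n$ and the length of the instance, it outputs an $n$-vertex graph $G\in\cG_\Delta$ and a number $\Lambda$. With probability at least $9/10$, we have $\log\Zfix_G(k)\ge\Lambda+c_1\delta^{13}J$ in the \textsc{Yes} case and $\log\Zfix_G(k)\le\Lambda-c_1\delta^{13}J$ in the \textsc{No} case.
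\end{theorem}

We apply it to the instances constructed in Section~\ref{secCut}.

\begin{prop}\label{propCut}
There are randomized reductions from \prob{3-Sat} with $m$ clauses to \prob{GBC} with each of the following sets of parameters:
\begin{enumerate}[(i)]
\item $r\le m^{A/(A-1)+o(1)}$ and $\delta=\Omega((\log m)^{-2A})$, for any fixed integer $A\ge2$;
\item $r\le\exp(m^{1/3+o(1)})$ and $\delta$ an absolute constant.
\end{enumerate}
They run in time $\poly(m,r)$ and are correct with probability at least $99/100$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmHard}]
By taking medians, we may assume that the approximation algorithm succeeds with probability $99/100$. If the logarithm of its factor is less than $c_1\delta^{13}J$, then comparing its output with $e^\Lambda$ decides the formula with probability at least $2/3$. It remains to choose the parameters, for large $m$.

For (a), use Proposition~\ref{propCut}(i) with $A=2$ and take $n=\lceil(r+m)^{2/\eps}\rceil=\poly(m)$. Then $J\ge(r+m)^2$ and $\delta^{13}=\Omega(\log^{-52}m)$. Theorem~\ref{thmReduction} applies and $c_1\delta^{13}J>J/\log^{53}n$. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies NP=RP.

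For (b), use Proposition~\ref{propCut}(ii), the same formula for $n$, and $c=c_1\delta^{13}/2$. Now $n=2^{o(m)}$, contradicting rETH.

For (c), use Proposition~\ref{propCut}(i) with $A$ large enough that $r\le m^{1+\eps/4}$. Let $n\ge m$ be least with $J(n)\ge m^{1+\eps/2}$. Since $J(m)\le m$ we have $n>m$, and so
\[
(\log(n-1))^{1+\eps}\le J(n-1)<m^{1+\eps/2}.
\]
Thus $n=2^{o(m)}$, and we can find $n$ in time $2^{o(m)}$. As $1/\delta$ is polylogarithmic in $m$, the quantity $c_1\delta^{13}J$ exceeds both $r+\log n$ and $J^{1-\eps}$. This proves the first statement. Under the extra hypothesis $J(n)\le2m^{1+\eps/2}$, so $J^{1-\eps}=o(m)$ and the second follows.
\end{proof}

\subsection{The gadget}

Take $N\ge1$ vertices and a subset $T$ of \emph{terminals} such that $\Delta N-|T|$ is even. Give each terminal $d_v=\Delta-1$ half-edges and every other vertex $d_v=\Delta$ half-edges. Choose a perfect matching of the half-edges together with a spin assignment $\sigma$, with joint probability proportional to
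\begin{equation}\label{eqPlanted}
\prod_{uv}(1+b\sigma_u\sigma_v),
\end{equation}
where the product is over the edges of the resulting multigraph. The \emph{gadget} is this multigraph, and we discard $\sigma$.

The gadget can be sampled in time $\poly(N)$. Classify the pairs (matching, $\sigma$) by the numbers of $+$ terminals, $+$ non-terminals, and bichromatic edges. The weight~\eqref{eqPlanted} is constant on a class, and the size of a class is an explicit ratio of factorials. We choose a class with the correct probability and then a uniform member of it.

Since $e^{\beta\sigma_u\sigma_v/2}=\cosh(\beta/2)(1+b\sigma_u\sigma_v)$, the law of $\sigma$ given the gadget is the Ising model on the gadget. If $\pi$ is the marginal law of $\sigma$, then for every function $f$ of the spins alone,
\begin{equation}\label{eqAnnealed}
\EE\langle f\rangle=\sum_\sigma\pi(\sigma)f(\sigma).
\end{equation}

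For $y\in\{\pm1\}$, say that $\sigma$ \emph{has phase $y$} if $y\sum_vd_v\sigma_v\ge0$. A configuration may have both phases. By symmetry, each phase has Gibbs probability at least $1/2$ in every gadget. Put $\alpha=\tanh x_0>0$, and let $Q^y$ be the product measure on $\{\pm1\}^T$ in which each spin has mean $y\alpha$.

\begin{lemma}\label{lemGadget}
There is $C_1=C_1(\Delta,\beta)\ge1$ such that the following hold for all $N$ and $T$.
\begin{enumerate}[(a)]
\item For all $y\in\{\pm1\}$, $\tau\in\{\pm1\}^T$, and $s\in\R$,
\[
\sum_{\substack{\sigma\text{ of phase }y\\ \sigma_T=\tau}}\pi(\sigma)\,e^{s(M(\sigma)-y\eta_cN)}
\le\exp\Big(C_1\Big(1+s^2N+\frac{|T|^2}{N}\Big)\Big)\,Q^y(\tau).
\]
\item The expected number of loops and pairs of parallel edges is at most $C_1$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{secGadgetProof}. The useful feature of (a) is that its error term is quadratic in $|T|$, whereas the interaction carried by the terminals will be linear in $|T|$.

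\subsection{Proof of Theorem~\ref{thmReduction}}

\paragraph{Parameters.}
Let $\xi=c_0\delta$, where $c_0=c_0(\Delta,\beta)>0$ is small. None of the implied constants below depends on $c_0$. Put $B=\xi^4t$ if $k\le\xi^5t$, and $B=\xi^6t$ otherwise. Then
\begin{equation}\label{eqTwoCases}
k\le\xi B\qquad\text{or}\qquad k\ge B/\xi.
\end{equation}
The gadgets for the points will have about $B$ vertices in total. The overall strength of the interaction between gadgets will be
\[
\kappa=\frac{\eta_c^2B^2}{4C_1n}\le\xi^4B.
\]
Set $c_1=\eta_c^2c_0^{13}/(4C_1)$. Since $B\ge\xi^6t$, the hypothesis of the theorem gives
\begin{equation}\label{eqSmall}
r+\log n\le c_1\delta^{13}J\le\xi\kappa.
\end{equation}

Let $L$ be the least integer with $\rho:=b^L\le\xi$. Then $\rho=\Theta(\xi)$ and $L=O(1/\xi)$. A \emph{link} is a path with $L$ edges. Sites $i$ and $j$ will be joined by
\[
\ell_{ij}=\big\lfloor\kappa w_{ij}/(\rho\alpha^2)\big\rfloor
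\]
links. The number of links at site $i$ is $\ell_i=O(\kappa w_i/\xi)=O(\xi^3Bw_i)$. There are $\ell=O(\kappa/\xi)$ links in all, and they have $D=(L-1)\ell=O(\xi^2B)$ interior vertices.

Next we choose the size $n_i$ of the gadget at each site. Let
\[
n_p=\lceil B/|P|\rceil+1\ \text{ for points }p,\qquad n_i=\lceil\xi Bw_i\rceil+1\ \text{ for switches }i.
\]
By~\eqref{eqSmall}, these sum to $B+O(\xi B)$ and $O(\xi B)$ respectively. Choose integers $n_\oplus,n_\ominus$ with
\[
D+\sum_{i\in W}n_i=n,\qquad|\eta_c(n_\oplus-n_\ominus)-k|\le1.
\]
Both are at least $(n-k/\eta_c)/2-O(B)\ge t/3$. In particular $n_i\ge\xi Bw_i+1$ at every site, so $\ell_i+1\le n_i$ and $\ell_i/n_i=O(\xi^2)$.

\paragraph{The graph.}
For each site $i$, independently sample a gadget with $n_i$ vertices and terminal set $T_i$, where $|T_i|\in\{\ell_i,\ell_i+1\}$ has the required parity. We have
\begin{equation}\label{eqTerminals}
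\sum_i\Big(1+\frac{|T_i|^2}{n_i}\Big)=O(r+\xi^2\ell)=O(\xi\kappa).
\end{equation}
Let $G_0$ be the disjoint union of the gadgets. Form $G_1$ by adding $\ell_{ij}$ links between $T_i$ and $T_j$ for every pair $i,j$, according to a fixed rule that uses each terminal at most once. Finally, form $G$ from $G_1$ by deleting loops and all but one edge from each parallel class. Then $G\in\cG_\Delta$ and $G$ has $n$ vertices.

We first analyze $G_1$. For the rest of the proof $\mu$, $\langle\cdot\rangle$, and $M$ refer to the Ising model on $G_0$. Summing over the interior spins of a link with ends $u,v$ gives $z(1+\rho\sigma_u\sigma_v)$, where $z=2^{L-1}\cosh^L(\beta/2)$. Therefore
\begin{equation}\label{eqR}
R:=\frac{\Zfix_{G_1}(k)}{z^\ell Z_{G_0}(0)}=\big\langle\Gamma(\sigma)\,\Pr(M+M'=k\mid\sigma)\big\rangle,
\qquad\Gamma(\sigma)=\prod_{\text{links }uv}(1+\rho\sigma_u\sigma_v).
\end{equation}
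Here $M'$ is the sum of the interior spins of the links, drawn from their Ising distribution given $\sigma$. Its law depends only on the terminal spins, and $|M'|\le D$.

\paragraph{Phase vectors.}
For $y\in\{\pm1\}^W$, let $\cA_y$ be the event that gadget $i$ has phase $y_i$ for every $i$. These events cover all configurations, and $\mu(\cA_y)\ge2^{-r}$. Let $Q^y$ be the product of the measures $Q^{y_i}$, and let
\begin{equation}\label{eqMy}
M_y=\eta_c\sum_in_iy_i=\eta_c(n_\oplus y_\oplus+n_\ominus y_\ominus)+\eta_cB\bar y+O(\xi B).
\end{equation}
Let $\Psi\ge0$ be a function of the terminal spins, and write $Q^y[\Psi]$ for its mean under $Q^y$. By~\eqref{eqAnnealed}, Lemma~\ref{lemGadget}(a), \eqref{eqTerminals}, and independence,
\[
\EE\big\langle\one_{\cA_y}\Psi e^{s(M-M_y)}\big\rangle\le\exp\big(C_1s^2n+O(\xi\kappa)\big)\,Q^y[\Psi].
\]
Taking $s=\pm u/(2C_1n)$, we obtain for every $u\ge0$ that
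\begin{equation}\label{eqTail}
\EE\big\langle\one_{\cA_y}\Psi\,\one_{|M-M_y|\ge u}\big\rangle\le\exp\Big(-\frac{\kappa u^2}{\eta_c^2B^2}+O(\xi\kappa)\Big)\,Q^y[\Psi].
\end{equation}

Under $Q^y$ the factors of $\Gamma$ are independent. The factor for a link between sites $i$ and $j$ has mean $1+\rho\alpha^2y_iy_j$, and its reciprocal has mean $(1-\rho\alpha^2y_iy_j)/(1-\rho^2)$. Since $r+\rho^2\ell=O(\xi\kappa)$, the choice of $\ell_{ij}$ gives
\begin{equation}\label{eqGamma}
Q^y[\Gamma^{\pm1}]=\exp\big(\pm\kappa\cH(y)+O(\xi\kappa)\big).
\end{equation}

\paragraph{The \textsc{No} case.}
By~\eqref{eqR}, we have $R\le\sum_yR_y$, where $R_y=\langle\one_{\cA_y}\Gamma\,\one_{|M-k|\le D}\rangle$. We bound $\EE R_y$ using~\eqref{eqTail} with $\Psi=\Gamma$ and $u=\max\{|M_y-k|-D,0\}$.

Suppose first that $(y_\oplus,y_\ominus)=(1,-1)$, or that $(y_\oplus,y_\ominus)=(-1,1)$ and $k\le\xi B$. Then~\eqref{eqMy} gives $u=\eta_cB(|\bar y|+O(\xi))$, and so
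\[
\EE R_y\le\exp\big(\kappa(\cH(y)-\bar y^2)+O(\xi\kappa)\big)\le\exp(\kappa\theta+O(\xi\kappa)).
\]

For every other $y$ we have $u\ge B/\xi$. Indeed, if the poles agree then $|M_y-k|\ge2\eta_ct/3-O(B)$. If they are $(-1,1)$ and $k>\xi B$, then $|M_y-k|\ge2k-O(B)$, and~\eqref{eqTwoCases} applies. Now $|\cH|\le1$, so the \textsc{No} condition forces $\theta\ge-2$. As $\xi^{-2}\ge3$, the bound $\EE R_y\le\exp(\kappa\theta+O(\xi\kappa))$ holds for these $y$ too.

Summing over the at most $2^r$ phase vectors and applying Markov's inequality, we find that with probability at least $99/100$,
\begin{equation}\label{eqNo}
\log R\le\kappa\theta+O(\xi\kappa).
\end{equation}

\paragraph{The \textsc{Yes} case.}
Let $y$ be a witness, so that $|M_y-k|=O(\xi B)$. At least half of the vertices of $G_0$ are not terminals. We can therefore choose a set $I$ of non-terminals to which Lemma~\ref{lemSmooth} applies in $G_0$. Define $\overline M$ as in that lemma.

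Let $u=C_2\sqrt\xi B$ with $C_2\ge1$, and consider the three events
\[
\cA_y\cap\{|M-M_y|\ge u\},\qquad
\cA_y\cap\{\log\Gamma\le\kappa\cH(y)-C_2\xi\kappa\},\qquad
\{|M-\overline M|\ge u\}.
\]
Each has expected $\mu$-probability at most $\exp(-C_2\xi\kappa+O(\xi\kappa))$, where the implied constant does not depend on $C_2$. For the first, use~\eqref{eqTail} with $\Psi=1$. For the second, use Markov's inequality, \eqref{eqGamma}, and~\eqref{eqTail} with $\Psi=\Gamma^{-1}$ and deviation $0$. For the third, use Lemma~\ref{lemSmooth}(a).

By~\eqref{eqSmall}, we can fix $C_2=C_2(\Delta,\beta)$ so that this bound is at most $2^{-r}/600$. With probability at least $99/100$ over the gadgets, the union of the three events then has $\mu$-probability at most $2^{-r-1}$. When this happens, the event
\[
\cB=\big\{\log\Gamma>\kappa\cH(y)-C_2\xi\kappa,\ \ |\overline M-M_y|<2u\big\}
\]
satisfies $\mu(\cB)\ge\mu(\cA_y)-2^{-r-1}\ge2^{-r-1}$.

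The spins outside $I$ determine $\cB$, $\Gamma$, and the law of $M'$. On $\cB$, every possible value of $k-M'$ has the parity of $|V(G_0)|$ and lies within $O(\sqrt\xi B)$ of $\overline M$. By Lemma~\ref{lemSmooth}(b), the conditional probability that $M$ takes this value is at least $cn^{-1/2}\exp(-O(\xi B^2/n))$. Substituting in~\eqref{eqR} and using~\eqref{eqSmall}, we obtain
\begin{equation}\label{eqYes}
\log R\ge\kappa(\theta+\delta)-O(\xi\kappa).
\end{equation}

\paragraph{Conclusion.}
By Lemma~\ref{lemGadget}(b), with probability at least $99/100$ only $O(r)$ edges are deleted in forming $G$. These deletions change $\log\Zfix_{G_1}(k)$ and $\log Z_{G_0}(0)$ by $O(r)$. Apply Theorem~\ref{thmJS} to $G_0$ after the deletions, to get an estimate $\widehat Z$ that is correct within a factor $2$ with probability $99/100$. We output
\[
\Lambda=\log\widehat Z+\ell\log z+\kappa(\theta+\delta/2).
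\]
By~\eqref{eqNo} and~\eqref{eqYes}, with probability at least $9/10$ the value $\log\Zfix_G(k)$ lies on the correct side of $\Lambda$, at distance at least $\kappa\delta/2-O(\xi\kappa)$. For small enough $c_0$ this is at least $\xi\kappa\ge c_1\delta^{13}J$. \qed

\subsection{Proof of Lemma~\ref{lemGadget}}\label{secGadgetProof}

\paragraph{An integral formula.}
Let $X,Y$ be independent standard Gaussians. The covariance of $X+\sqrt b\,\sigma_uY$ and $X+\sqrt b\,\sigma_vY$ is $1+b\sigma_u\sigma_v$. By Wick's formula, the sum of~\eqref{eqPlanted} over all matchings is $\EE\prod_v(X+\sqrt b\,\sigma_vY)^{d_v}$. Write
\[
a_\pm(\varphi)=\cos\varphi\pm\sqrt b\sin\varphi,\qquad F_d=a_+^d+a_-^d.
\]
Passing to polar coordinates and using that $\sum_vd_v$ is even, we find
\begin{equation}\label{eqPi}
\pi(\sigma)=\frac1{\mathcal Z}\int_{-\pi/2}^{\pi/2}\prod_va_{\sigma_v}(\varphi)^{d_v}\,d\varphi,\qquad
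\mathcal Z=\int_{-\pi/2}^{\pi/2}F_\Delta^{N-|T|}F_{\Delta-1}^{|T|}\,d\varphi.
\end{equation}
The binomial theorem shows that $F_d\ge0$ on this interval. The functions $a_\pm$ can be negative, so we also need $F=|a_+|^\Delta+|a_-|^\Delta$.

\paragraph{The maximum of $F$ on $[0,\pi/2]$.}
If $\sqrt b\tan\varphi\ge1$, then $\varphi>\pi/4$ and
\begin{align*}
a_+(\pi/2-\varphi)-|a_+(\varphi)|&=(1-\sqrt b)(\sin\varphi-\cos\varphi)>0,\\
a_-(\pi/2-\varphi)-|a_-(\varphi)|&=(1-\sqrt b)(\sin\varphi+\cos\varphi)>0.
\end{align*}
So the maximum is not attained at such a point. On the remaining range, write $\sqrt b\tan\varphi=\tanh u=\zeta$. Then $a_\pm=e^{\pm u}(\cosh^2u+b^{-1}\sinh^2u)^{-1/2}$, and
\[
\frac1\Delta\frac{d}{du}\log F=\tanh(\Delta u)-\frac{\zeta+\zeta/b}{1+\zeta^2/b}.
\]
If $\zeta\ge b$, the fraction is at least $1$ and the derivative is negative. If $\zeta<b$, write $u=\psi(x)$ with $x\ge0$. The right-hand side becomes $\tanh(\Delta\psi(x))-\tanh(\psi(x)+x)$, which has the sign of $(\Delta-1)\psi(x)-x$. It is positive on $(0,x_0)$, is negative beyond $x_0$, and has a simple zero at $x_0$.

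Hence $F$ has a unique maximizer $\varphi^*$ in $[0,\pi/2]$, given by $u=\psi(x_0)$, and it is interior and nondegenerate. With $\omega=|\varphi-\varphi^*|$, compactness gives
\begin{equation}\label{eqQuadratic}
F(\varphi)\le F(\varphi^*)e^{-c\omega^2}\qquad(0\le\varphi\le\pi/2).
\end{equation}
At $\varphi^*$ both $a_+$ and $a_-$ are positive, and a spin with weights $a_\pm^d$ has mean $\tanh(d\psi(x_0))$. This mean is $\eta_c$ for $d=\Delta$ and $\alpha$ for $d=\Delta-1$.

\paragraph{Part (a).}
Let $\mathcal Z^*=F_\Delta(\varphi^*)^{N-|T|}F_{\Delta-1}(\varphi^*)^{|T|}$. Restricting the second integral in~\eqref{eqPi} to $\omega\le c/\sqrt N$ gives
\begin{equation}\label{eqZlower}
\mathcal Z\ge cN^{-1/2}e^{-C|T|/\sqrt N}\mathcal Z^*\ge N^{-1/2}e^{-O(1+|T|^2/N)}\mathcal Z^*.
\end{equation}
By symmetry we may take $y=1$. For $\varphi\in[0,\pi/2]$ we have $|a_+|\ge|a_-|$, and replacing $\varphi$ by $-\varphi$ exchanges $a_+$ and $a_-$. Every $\sigma$ of phase $1$ therefore satisfies
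\[
\pi(\sigma)\le\frac2{\mathcal Z}\int_0^{\pi/2}\prod_v|a_{\sigma_v}(\varphi)|^{d_v}\,d\varphi.
\]
Multiply by $e^{s(M-\eta_cN)}$ and sum over all $\sigma$ with $\sigma_T=\tau$. The integrand factors over the vertices. Since $|a_\pm(\varphi)|\le a_\pm(\varphi^*)e^{C\omega}$, the terminals contribute at most
\[
F_{\Delta-1}(\varphi^*)^{|T|}\,Q^{1}(\tau)\,e^{(C\omega+2|s|)|T|}.
\]
A spin with weights $|a_\pm(\varphi)|^\Delta$ has mean $\eta_c+O(\omega)$, because that mean is a Lipschitz function of $\varphi$. By Hoeffding's lemma and~\eqref{eqQuadratic}, each non-terminal contributes at most
\[
F_\Delta(\varphi^*)\exp(-c\omega^2+C|s|\omega+s^2/2).
\]
As $\omega$ is bounded, the whole integrand is at most $\mathcal Z^*Q^1(\tau)$ times
\[
\exp\Big(-cN\omega^2+O\big(\omega|T|+|s|\omega N+|s||T|+s^2N\big)\Big)
\le\exp\Big(-\frac c2N\omega^2+O\Big(s^2N+\frac{|T|^2}N\Big)\Big),
\]
where the last step is the AM--GM inequality. The integral of $e^{-cN\omega^2/2}$ is $O(N^{-1/2})$, and~\eqref{eqZlower} completes the proof of (a).

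\paragraph{Part (b).}
We may assume that $N$ is large. Suppose that two specified half-edges $e,e'$ are matched. Choose any other half-edge $f$, with partner $f'$, and replace $ee',ff'$ by $ef,e'f'$. There are $\Omega(N)$ choices. Each changes~\eqref{eqPlanted} by a bounded factor, and the new matching determines both $f$ and the old matching. So $ee'$ is present with probability $O(1/N)$. Repeating the argument while keeping a second pair fixed shows that two specified disjoint pairs are present with probability $O(1/N^2)$. There are $O(N)$ possible loops and $O(N^2)$ possible pairs of parallel edges. \qed

\section{Hard instances of the balanced cut problem}\label{secCut}

In this section all implied constants are absolute, apart from a dependence on $A$. We begin with the identity that turns a parity into ferromagnetic interactions. If $2q$ signs have sum $S$, then their product is $(-1)^{q-S/2}$. Define
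\[
\Phi(S)=S^2/2-(-1)^{q-S/2},\qquad S\in\{-2q,-2q+2,\dots,2q\}.
\]

\begin{lemma}\label{lemParity}
Let $q\ge2$ and $\cK=\{-2q+4,-2q+8,\dots,2q-4\}$. Then
\[
\Phi(S)=\Phi_0+2\sum_{a\in\cK}|S-a|,\qquad\text{where }\Phi_0=-2q^2+4q-1.
\]
\end{lemma}

\begin{proof}
At an interior value $a$, we have $\Phi(a+2)-2\Phi(a)+\Phi(a-2)=4+4(-1)^{q-a/2}$. This is $8$ for $a\in\cK$ and $0$ otherwise. The right-hand side has the same second differences. The two sides thus differ by an affine function, which is constant because both are even. They agree at $S=2q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propCut}]
Let $H$, $v_0$, and $\gamma$ be given by Theorem~\ref{thmPCP}, and put $m'=|V(H)|$. Adding isolated vertices, we may assume $m'\ge m$. Let $\FF$ be a field of characteristic two with $q+1\ge8$ elements, and let $d=(q-1)/2$. Let $v$ be least with $\binom{v+d}d\ge m'$. We choose $q$ at the end.

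\emph{The code.} The polynomials of total degree at most $d$ define a space of functions on $\FF^v$ of dimension $\binom{v+d}d$. By Gaussian elimination we can find positions $g_i\in\FF^v$, for $i\in V(H)$, at which the values of such a polynomial can be prescribed freely. The set of points is $P=\FF^v\times\FF$, and we write $p_i=(g_i,0)$.

A \emph{query for $i$} is the list of $q$ points
\[
p_i+sx+s^2x',\qquad s\in\FF\setminus\{0\},
\]
where $x,x'\in P$ are independent and uniform. For distinct nonzero $s,s'$, the vectors $(s,s^2)$ and $(s',s'^2)$ are linearly independent. The entries of a query are therefore uniform and pairwise independent.

A \emph{test} consists of a uniform edge $ij$ of $H$ and independent queries for $i$ and $j$. Its $2q$ entries are again uniform and pairwise independent. For $f:P\to\{\pm1\}$, let $S_f$ be the sum of $f$ over these entries, with multiplicity. Let $\bar f$ be the mean of $f$, and let $\hat f(i)\in[-1,1]$ be the expected product of $f$ over a query for $i$. Then $\EE S_f^2=2q+2q(2q-1)\bar f^2$, so
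\begin{equation}\label{eqTest}
\EE\,\Phi(S_f)=q+q(2q-1)\bar f^2-\EE_{ij}\big[\hat f(i)\hat f(j)\big].
\end{equation}
A multilinear function on a cube is maximized at a vertex. Hence $-\EE_{ij}[\hat f(i)\hat f(j)]\le\val(H)$ for every $f$, whether or not $f$ is close to a codeword.

Equality is attained by some $f$ with $\bar f=0$. To see this, let $z$ be an optimal assignment for $H$, and let $\chi:\FF\to\{\pm1\}$ be a nontrivial additive character. Choose a polynomial $U$ of degree at most $d$ with $\chi(U(g_i))=z_i$ for all $i$, and set $f(g,a)=\chi(U(g)+a)$. Averaging over $a$ shows that $\bar f=0$. The restriction of $U(g)+a$ to a quadratic curve has degree at most $2d=|\FF|-2$, so its values sum to zero over $\FF$. The product of $f$ over any query for $i$ thus equals $f(p_i)=z_i$, and $\hat f(i)=z_i$.

\emph{Sampling the tests.} Draw $K=\lceil Cq^4|P|\log|P|\rceil$ independent tests, with $C$ a large constant. With probability at least $99/100$, both of the following hold.
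\begin{itemize}
\item For each of the $2^{|P|}$ functions $f$, the average of $\Phi(S_f)$ over the sampled tests is within $\gamma/4$ of~\eqref{eqTest}. This follows from Hoeffding's inequality, as $|\Phi|\le3q^2$.
\item Each point occurs at most $2K/|P|$ times in each of the $2q$ positions of a test. This follows from the Chernoff bound.
\end{itemize}
Assume that they do.

\emph{The weights.} Create a switch for each sampled test and each $a\in\cK$. Join it to every entry of its test with weight $1/(4q^2K)$, adding the weights if a point is repeated. Join it also to $\ominus$ if $a>0$, or to $\oplus$ if $a<0$, with weight $|a|/(4q^2K)$. The total weight is at most $K(q-1)\cdot4q/(4q^2K)\le1$. Each point has
\[
w_p\le\frac{4qK}{|P|}\cdot\frac{q-1}{4q^2K}\le\frac1{|P|}.
\]

Suppose that $y_\oplus=1$, $y_\ominus=-1$, and $y$ agrees with $f$ on $P$. A switch with spin $\pm1$ contributes $\pm(S_f-a)/(4q^2K)$ to $\cH(y)$. By Lemma~\ref{lemParity}, the maximum of $\cH(y)$ over the spins of the switches is
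\[
\frac1{8q^2}\Big(\frac1K\sum_{\text{tests}}\Phi(S_f)-\Phi_0\Big).
\]
Set
\[
\theta=\frac{q+v_0+\gamma/4-\Phi_0}{8q^2},\qquad\delta=\frac{\gamma}{16q^2}.
\]
If $\val(H)\ge v_0+\gamma$, the balanced function constructed above shows that this is a \textsc{Yes} instance. If $\val(H)\le v_0$, then~\eqref{eqTest} gives $\cH(y)\le\theta+\bar y^2$ whenever $(y_\oplus,y_\ominus)=(1,-1)$. Both sides are unchanged when $y$ is negated, so this is a \textsc{No} instance.

\emph{The size.} We have $r=O(q^2K)=O(q^6|P|\log|P|)$ and $|P|=(q+1)^{v+1}$. For (ii), take $q=7$. Then $d=3$ and $v=O(m'^{1/3})$, as required.

For (i), take $q+1$ to be the least power of two that is at least $(\log m)^A$. The integer $v'=\lceil\log m'/\log(d/\log m)\rceil$ is at most $\log m$ for large $m$, so $\binom{v'+d}{d}\ge(d/v')^{v'}\ge m'$. Hence
\[
v\le v'=\frac{(1+o(1))\log m}{(A-1)\log\log m},
\]
and $|P|\le m^{A/(A-1)+o(1)}$.
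\end{proof}

\begin{remark}
Bonnet~\cite[Lemma 3]{Bon26} derives the following from the manuscript~\cite{OAI26}. For every fixed integer $a\ge1$, it is NP-hard to distinguish two kinds of weighted graphs with $\nu$ vertices and total weight $O_a(1)$. In the first, some cut of weight at most $1$ has at least $\nu/40000$ vertices on each side. In the second, every cut with a fraction $p$ of the vertices on one side has weight at least $ap(1-p)$. Our theorems do not rely on these recent preprints. Granting this lemma, however, Theorem~\ref{thmHard}(b) holds assuming only $\mathrm{NP}\ne\mathrm{RP}$.

To see this, take $a=320000$ and regard the vertices as switches. Attach a pendant point to each with weight $a/\nu$. In the second case the bound $ap(1-p)$ persists with $p$ measured on the pendant points, because $p(1-p)$ is $1$-Lipschitz. Add isolated poles and $\nu'$ isolated points, where $\nu'\le(1-1/20000)\nu$ is largest with $\nu'\equiv\nu\pmod2$. In the first case some cut of weight at most $1$ now has $\bar y=0$. In the second, every cut has weight at least $4-a|\bar y|/2$. Let $w$ be the total weight, and multiply all weights by a small constant $\delta$. Since $\delta a|\bar y|\le\bar y^2+\delta^2a^2/4$, the result is a \prob{GBC} instance of polynomial size with gap $\delta$ and $\theta=\delta(w-3)$. Now apply Theorem~\ref{thmReduction}.
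\end{remark}

\section{Algorithms}\label{secAlg}

We drop $G$ from the notation. We may assume that $n$ is large and that $0\le k\le n-2$, since the case $k=n$ is trivial.

\subsection{Choosing the field}

\begin{prop}\label{propField}
For every $\beta\ge0$ and $G\in\cG_\Delta$, there is a field $h$ with $|h|\le C\log n$ and
\[
\mu_h(M=k)\ge n^{-C}e^{-CJ}.
\]
\end{prop}

\begin{proof}
Let $Y=(n-M)/2$ be the number of $-$ spins, and let $\ell=(n-k)/2\in[1,n/2]$ be its target value. Changing one spin from $+$ to $-$ multiplies the weight of a configuration by $\Theta(e^{-2h})$. Double counting these changes gives
\begin{equation}\label{eqRatio}
\frac{\mu_h(Y=j+1)}{\mu_h(Y=j)}=\Theta\Big(e^{-2h}\,\frac{n-j}{j+1}\Big)\qquad(0\le j<n).
\end{equation}

Suppose first that $\beta\le\beta_c$. By continuity, some $h$ has $\mu_h(Y\ge\ell)=1/2$. It satisfies $|h|=O(\log n)$, since otherwise one of the two constant configurations would have probability greater than $1/2$. Theorem~\ref{thmPoincare}, applied to the indicator of $\{Y\ge\ell\}$, gives
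\[
1/4\le n^{C+1}\big(\mu_h(Y=\ell)+\mu_h(Y=\ell-1)\big).
\]
By~\eqref{eqRatio} the two probabilities on the right differ by a factor $n^{O(1)}$, which proves the claim.

Now let $\beta>\beta_c$, and put
\[
h_0=\sqrt{(\log n)/n},\qquad D=t+\sqrt{n\log n}.
\]
Every configuration has probability $e^{-O(n)}$ under $\mu_0$. For any constant $c'>0$, this proves the claim when $t\ge c'n$. We may therefore assume that $D/n$ is less than a small constant of our choice. We will either prove the claim directly or find $h\in[0,1]$ with
\begin{equation}\label{eqNear}
\mu_h(|M-k|\le CD)\ge1/n.
\end{equation}
Recall that $\langle M\rangle_h$ increases to $n$ as $h\to\infty$, with derivative $\var_h(M)$.

\emph{Case 1: $\langle M\rangle_{h_0}\ge k$.} Since $\eta_cn\le k+t$, the bound~\eqref{eqLinear} gives
\[
k\le\langle M\rangle_{h_0}\le\langle M\rangle_{2h_0}\le k+t+O(h_0n)=k+O(D).
\]
By the mean value theorem, some $h\in[h_0,2h_0]$ has $\var_h(M)=O(D/h_0)=O(D^2)$. The mean at this field is within $O(D)$ of $k$, so Chebyshev's inequality gives~\eqref{eqNear}.

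\emph{Case 2: $\langle M\rangle_{h_0}<k$.} Choose $h>h_0$ with $\langle M\rangle_h=k$. By Theorem~\ref{thmLY}, the roots of the probability generating function of $Y$ have modulus $e^{2h}$. Their distance from $1$ is thus at least $\min\{h,1\}/2$. Let $s\le n$ be the standard deviation of $M$, and let $u=C'(\log n)/\min\{h,1\}$ for a large constant $C'$. We claim that
\begin{equation}\label{eqWindow}
\mu_h(|M-k|\le u)\ge1/n.
\end{equation}
If $s\le u/2$, this follows from Chebyshev's inequality. Otherwise the standard normal measure of $[-u/s,u/s]$ is at least $u/(10s)$, while the error in Theorem~\ref{thmMS} is $O(u/(C's))$. For large $C'$ the probability is at least $u/(20s)\ge1/n$.

If $h\le1$, then $u\le C'\sqrt{n\log n}$, and~\eqref{eqWindow} gives~\eqref{eqNear}. If $h>1$, then each spin is $-$ with probability $\Theta(e^{-2h})$, so $e^{-2h}=\Theta(\ell/n)$ and $h=O(\log n)$. The ratio~\eqref{eqRatio} is then $O(1)$ for $j\ge\ell$ and $\Omega(1)$ for $j<\ell$. Hence $\mu_h(Y=j)\le C^{|j-\ell|}\mu_h(Y=\ell)$ for every $j$. As $u=O(\log n)$, summing over the window in~\eqref{eqWindow} gives $\mu_h(Y=\ell)\ge n^{-O(1)}$, as claimed.

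It remains to conclude from~\eqref{eqNear}. Choose an independent set of size at least $n/(\Delta+1)$, and define $\overline M$ as in Lemma~\ref{lemSmooth}. Part (a) of that lemma gives $\mu_h(|M-\overline M|\ge2D)\le2/n^2$. So $|\overline M-k|\le(C+2)D$ with probability at least $1/(2n)$. Since $D/n$ is small, part (b) applies on this event, and
\[
\mu_h(M=k)\ge\frac1{2n}\cdot cn^{-1/2}e^{-O(D^2/n)}\ge n^{-O(1)}e^{-O(J)}.\qedhere
\]
\end{proof}

\subsection{The sampling and counting algorithms}

\begin{proof}[Proof of Theorem~\ref{thmAlg}]
Changing $h$ by at most $1/n$ changes every probability by a factor of at most $e^2$. After increasing $C$, we may therefore take the field in Proposition~\ref{propField} from the set $\mathcal F$ of multiples of $1/n$ in $[-C\log n,C\log n]$. Let $p=n^{-C}e^{-CJ}$.

To sample, take $N=\lceil p^{-1}\log(2/\eps)\rceil$ independent samples from $\mu_h$ for every $h\in\mathcal F$. Output the first sample with $M=k$, or a fixed configuration of magnetization $k$ if there is none. With exact samples, this fails with probability at most $(1-p)^N\le\eps/2$, and conditioned on success the output has law $\nu_{G,k}$. Running the sampler of Theorem~\ref{thmJS} with error $\eps/(2N|\mathcal F|)$ adds at most $\eps/2$ to the total variation distance.

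To count, use the identity
\begin{equation}\label{eqCount}
\Zfix(k)=e^{-hk}Z(h)\,\mu_h(M=k).
\end{equation}
With $\poly(n,1/\eps,1/p)$ samples we can estimate $\mu_h(M=k)$ within an additive $\eps p/20$, simultaneously for all $h\in\mathcal F$, with probability $9/10$. The largest estimate is at least $p-\eps p/20$, so its relative error is at most $\eps/10$. For the corresponding $h$, approximate $Z(h)$ within a factor $1+\eps/10$ with probability $9/10$, and substitute both values in~\eqref{eqCount}. This proves (a).

For (b), use (a) if $J\le\log n$. Otherwise $1/p\le e^{2CJ}$, and~\eqref{eqCount} gives
\[
\Zfix(k)\le\min_{h\in\mathcal F}e^{-hk}Z(h)\le e^{2CJ}\Zfix(k).
\]
By Theorem~\ref{thmJS}, we can approximate this minimum within a factor $1+\eps$ in time $\poly(n,1/\eps)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lemSmooth}}\label{secAppendix}

Condition on the spins outside $I$. Loops contribute only constant factors, so the spins in $I$ are now independent. Each is $+$ with probability in $[a,1-a]$, for some $a=a(\Delta,\beta)>0$. Part (a) is then Hoeffding's inequality.

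For (b), let $X$ be the number of $+$ spins in $I$, and let $\Pr$ and $\EE$ refer to the conditional law. The event $M=j$ is the event $X=x$, where $x=\EE X+(j-\overline M)/2$. This $x$ is an integer by the parity assumption.

Let $\Pr_s$ be the law tilted by $e^{sX}$. For $|s|\le1$, the spins remain independent under $\Pr_s$, and $X$ has variance $\Theta(n)$. This variance is the derivative of the tilted mean. If $|j-\overline M|\le cn$ with $c$ small, then some $s\in[-1,1]$ with $|s|=O(|j-\overline M|/n)$ makes the tilted mean equal to $x$.

When a sum of independent Bernoulli variables has an integer mean, that mean is a mode~\cite{Dar64}. By Chebyshev's inequality, half of the mass of $X$ under $\Pr_s$ lies on $O(\sqrt n)$ integers. Hence $\Pr_s(X=x)=\Omega(n^{-1/2})$. Finally, Jensen's inequality gives
\[
\Pr(X=x)=\Pr_s(X=x)\,\EE e^{s(X-x)}\ge\Pr_s(X=x)\,e^{-s(x-\EE X)}\ge cn^{-1/2}e^{-C(j-\overline M)^2/n}.
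\]
This proves (b). \qed

\end{document}
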